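# A short proof of spectral supersaturation for the bowtie

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Li and Lin determined the minimum number of bowties in an $n$-vertex graph whose spectral radius is at least that of the bipartite Turán graph plus $q$ disjoint edges, for $q\le\delta\sqrt n$. We give a short elementary proof with explicit constants. It uses no stability theorem, supersaturation theorem or eigenvalue perturbation estimate. In a separate section we extend the result to every admissible $q$, proving a conjecture of the same authors.

## 1. Introduction

A *bowtie* consists of two triangles sharing exactly one vertex, its *centre*. Write $\tau(G)$ for the number of bowties in a graph $G$, and $\lambda(G)$ for its adjacency spectral radius. Throughout,
$$a=\lceil n/2\rceil,\qquad b=\lfloor n/2\rfloor .$$
For $2q\le a$, let $Y=Y_{n,q}$ be $K_{a,b}$ with $q$ disjoint edges added to the part of size $a$. A bowtie in $Y$ is given by two added edges and a centre in the other part, so $\tau(Y)=\binom q2 b$.

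**Previous results.** Kang, Makai and Pikhurko [5] studied the minimum number of bowties for a given number of edges. Li, Lu and Peng [7] found the bowtie-free graph of largest spectral radius. Li, Feng and Peng [6] proved the following theorem for $q=2$ and $n\ge 8.8\times10^6$, and conjectured it for every $q\ge2$ and large $n$.

**Theorem A** (Fang, Li and Lin [2, Theorem 1.3]). *There is $\delta>0$ such that the following holds for all sufficiently large $n$ and $2\le q\le\delta\sqrt n$. If $G$ has $n$ vertices and $\lambda(G)\ge\lambda(Y)$, then $\tau(G)\ge\binom q2b$, with equality if and only if $G\cong Y$.*

The proof in [2], which takes $\delta=10^{-4}$, is the only one I know of. It uses the Erdős–Simonovits supersaturation theorem and two results of Fang, Li, Lin and Ma [3]: a spectral supersaturation-stability theorem, and a perturbation theorem for nearly complete multipartite graphs. It also needs a long argument to eliminate exceptional vertices. Later work on cliques and odd cycles [1, 9] relies on [3] as well.

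**What is new.** The main contribution is a direct proof of the following theorem.

**Theorem 1.** *Let $2\le q\le\sqrt n/50$, and let $G$ be an $n$-vertex graph with $\lambda(G)\ge 2(ab+q)/n$. Then $\tau(G)\ge\binom q2b$, with equality if and only if $G\cong Y$.*

The number $2(ab+q)/n$ is the average degree of $Y$, so it is at most $\lambda(Y)$. Hence Theorem 1 implies Theorem A, with $\delta=1/50$ and no further condition on $n$.

Section 2 contains the whole proof. Its only spectral input is that $\lambda(G)$ has a nonnegative eigenvector. The idea is to set aside the edges that lie in many triangles, and to take the remaining neighbourhood of largest eigenvector weight. This set and its complement are exactly the two parts of the extremal graph. A single inequality gives both the structure of $G$ and the exact edge count.

The same inequality proves Conjecture 5.1 of [2].

**Theorem 2.** *For sufficiently large $n$, Theorem A holds for all $2\le q\le\lfloor (n+1)/4\rfloor$.*

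This extension is proved in Section 3 and is not needed for Theorem A. The separate result [2, Theorem 1.4], about the bowtie-free threshold, is not treated here.

**Credit.** Expanding $\lambda^2$ along walks of length two from a vertex of largest eigenvector entry is a classical device; see [4], and [7, 8] for its use with bowties and triangles. Lemma 3 adapts it by changing the choice of vertex and neighbourhood. Counting bowties through pairs of edges inside the parts follows [2, 5]. Setting aside vertices that miss many cross edges, as in Section 3, is standard; see for example [9].

## 2. Proof of Theorem 1

Let $E(A)$ be the set of edges inside a vertex set $A$, and let $e(A,B)$ be the number of edges between $A$ and $B$. For a vector $x$, put $x(A)=\sum_{v\in A}x_v$.

**Lemma 3.** *Let $G$ have spectral radius $\lambda$, and let $H$ be a set of its edges with at most $\Delta<\lambda$ at each vertex. There is a vertex $u$ such that $A=\{v: uv\in E(G)\setminus H\}$ and $B=V(G)\setminus A$ satisfy*
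$$\lambda^2\le e(A,B)+|H\cup E(A)|\cdot\frac{2\max\{\lambda,|A|\}}{\lambda-\Delta}.$$

*Proof.* Let $x\ge0$ be an eigenvector for $\lambda$, with largest entry $m$. Put $L(v)=\{w: vw\in E(G)\setminus H\}$, so that
$$\lambda x_v=x(L(v))+\sum_{w:\,vw\in H}x_w .$$
Choose $u$ to maximise $x(L(u))$, and let $A=L(u)$. The equation at a vertex with entry $m$ gives $x(A)\ge(\lambda-\Delta)m>0$. Scale $x$ so that $x(A)=\lambda$. Then
$$m\le\frac{\lambda}{\lambda-\Delta}\qquad\text{and}\qquad x_v\le 1+\frac1\lambda\sum_{w:\,vw\in H}x_w\quad\text{for all }v. \tag{1}$$
Sum the eigenvalue equation over $A$, and apply (1) to the vertices of $B$:
$$\begin{aligned}
\lambda^2&=\sum_{vw\in E(A)}(x_v+x_w)+\sum_{v\in B}|N(v)\cap A|\,x_v\\
&\le\sum_{vw\in E(A)}(x_v+x_w)+e(A,B)+\frac{|A|}{\lambda}\sum_{vw\in H\setminus E(A)}(x_v+x_w).
\end{aligned}$$
Each edge of $H\cup E(A)$ contributes at most $2m\max\{1,|A|/\lambda\}$ to these sums, and the bound on $m$ finishes the proof. ∎

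Now let $G$ satisfy the hypothesis of Theorem 1, and suppose that $\tau=\tau(G)\le\binom q2b$. We must show that $G\cong Y$. Put $\lambda=\lambda(G)$ and $h=n/50$. Since $n\ge2500q^2$ and $n^2/4-ab\in\{0,1/4\}$, we have
$$h\ge100q,\qquad \tau<h^2/4,\qquad \lambda>n/2,\qquad \lambda^2\ge ab+2q-\tfrac14 .$$
Call an edge *heavy* if it lies in at least $h$ triangles. Let $H$ be the set of heavy edges, and put $k=|H|$.

**Step 1: $H$ is a matching, and $k<h/2$.**

Suppose that $uv$ and $uw$ are distinct heavy edges. Choose a triangle $uvy$ with $y\ne w$, and then a triangle $uwz$ with $z\ne v,y$. This gives at least $(h-2)^2>\tau$ bowties, a contradiction.

Let $t_v$ be the number of heavy edges inside $N(v)$. Any two of them form a bowtie with centre $v$, so $\sum_v\binom{t_v}2\le\tau<n\binom q2$. By convexity, the mean of the $t_v$ is less than $q$. Thus $kh\le\sum_vt_v<qn$, and $k<50q\le h/2$.

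**Step 2: $H$ is the set of edges inside the parts of a bipartition.**

Take $u,A,B$ from Lemma 3 with $\Delta=1$, and put
$$D=ab-e(A,B)\ge0 .$$
As $|A||B|\le ab$, at most $D$ edges are missing between $A$ and $B$. The lemma gives
$$D+2q-\tfrac14\le|H\cup E(A)|\cdot\frac{2\max\{\lambda,|A|\}}{\lambda-1}. \tag{2}$$

No edge from $u$ to $A$ is heavy, so $G[A]$ has maximum degree less than $h$. If $G[A]$ had at least $3h$ edges, each would be disjoint from at least $h$ others. This would give at least $3h^2/2>\tau$ bowties with centre $u$. Hence $|H\cup E(A)|<4h$. The last factor in (2) is less than $5$, so $D<20h$ and
$$c:=b-D>4h .$$

Call a vertex *full* if it is adjacent to every vertex of the other part. If $B$ has $f$ full vertices, then
$$ab-D=e(A,B)\le(|A|-1)|B|+f\le\lfloor (n-1)^2/4\rfloor+f=ab-b+f .$$
So $B$ has at least $c$ full vertices, and by the same argument so has $A$. Therefore every edge inside a part is heavy. These edges form a matching by Step 1, so a cross edge lies in at most two triangles and is not heavy. Thus $H=E(A)\cup E(B)$.

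**Step 3: $j:=k-q$ satisfies $j\ge0$ and $D\le3j$.**

We have $|A|\le n-c=a+D\le\lambda+D+1$ and $2k<h<(\lambda-1)/20$. Since $E(A)\subseteq H$, inequality (2) now gives
$$D+2q-\tfrac14\le 2k\Big(1+\frac{D+2}{\lambda-1}\Big)\le 2k+\frac{D+2}{20}.$$
That is, $19D\le40j+7$. The claim follows because $D\ge0$ and $j$ are integers.

**Step 4: counting bowties.**

For distinct $e,e'\in H$, we count the bowties whose heavy edges are exactly $e$ and $e'$.

- If $e$ and $e'$ lie in the same part, every full vertex of the other part is the centre of one. This gives at least $c$ bowties.
- Suppose they lie in different parts, and at most one of the four edges between them is missing. Then some end of $e$ forms a triangle with $e'$. Also, $e$ forms a triangle with each full vertex of the other part outside $e'$. This gives at least $c-2$ bowties centred on $e$. Exchanging $e$ and $e'$, we get at least $2(c-2)>c$ in total.

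Each remaining pair accounts for at least two missing cross edges, and different pairs account for different ones. So at most $D/2\le3j/2\le 3qj/4$ pairs remain. Using $\binom k2\ge\binom q2+qj$ and $c\ge b-3j$, we obtain
$$\tau\ge\Big(\binom q2+\frac{qj}4\Big)c\ \ge\ \binom q2b+\frac{qj}{4}\big(c-6(q-1)\big).$$
Since $c>4h>6q$, this forces $j=0$, and hence $D=0$.

So $G$ is $K_{a,b}$ plus $q$ disjoint edges. Each pair of these edges gives at least $c=b$ bowties, and hence exactly $b$. By the two cases above, all $q$ edges lie in one part, and the other part has size $b$. Thus $G\cong Y$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Extension to the full range: proof of Theorem 2

For large $q$ the heavy edges need not form a matching at the outset, so we also keep track of adjacent pairs.

Let $Y_t$ be $K_{n-t,t}$ with $q$ disjoint edges added to the part of size $n-t$, so that $Y_b=Y$. Put $\mu=\lambda(Y_t)$. Scale the Perron vector of $Y_t$ to be $1$ on the part of size $t$. It is then $t/(\mu-1)$ on the ends of the added edges and $t/\mu$ elsewhere. The eigenvalue equation on the part of size $t$ gives
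$$\mu^2=t(n-t)+\frac{2qt}{\mu-1}.$$
Hence $\lambda(Y_t)$ is strictly increasing for $1\le t\le b$. Moreover, $Y$ has maximum degree $b+1$, so $\lambda(Y)\le b+1$, and the equation gives $\lambda(Y)^2\ge ab+2q$.

Suppose that $\lambda=\lambda(G)\ge\lambda(Y)$ and $\tau=\tau(G)\le\binom q2b=O(n^3)$. By Theorem 1 we may assume $\sqrt n/50<q\le a/2$. Asymptotic notation refers to $n\to\infty$, uniformly in $q$ and $G$, and $o(D)$ means $o(1)\cdot D$.

**Structure.** Now call an edge *heavy* if it lies in at least $10^{-5}n$ triangles, and let $H$ be the set of heavy edges. As in Step 1, two heavy edges at a vertex give $\Omega(n^2)$ bowties centred there. Each bowtie arises from at most four such pairs. So the degrees in $H$ are bounded by some $\Delta$ with $1\le\Delta=O(\sqrt n)$, and $|H|=O(n^{3/2})$.

Take $u,A,B$ from Lemma 3, and put $D=ab-e(A,B)$. The graph $G[A]$ has maximum degree less than $10^{-5}n$ and at most $\tau$ pairs of disjoint edges, so $|E(A)|=O(n^{3/2})$. The lemma then gives $D=O(n^{3/2})$. Write $\min\{|A|,|B|\}=b-s$. Then
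$$0\le s\le s^2\le ab-|A||B|\le D,$$
and in particular $s=o(n)$.

Let $S$ be the set of vertices with at least $10^{-3}n$ non-neighbours in the other part. Then $|S|\le2000D/n=O(\sqrt n)$. Put $F=E(A\setminus S)\cup E(B\setminus S)$. The ends of an edge of $F$ have at least $0.497n$ common neighbours in the other part, so $F\subseteq H$. A vertex outside $S$ therefore has at most $\Delta+|S|=o(n)$ neighbours in its own part. It follows that no cross edge avoiding $S$ is heavy. Thus every edge of $(H\cup E(A))\setminus F$ meets $S$.

Let $M$ be a maximal matching in $F$, with $k_A$ edges in $A$ and $k_B$ edges in $B$. Put $k=k_A+k_B$ and $j=k-q$. Let $p$ be the number of pairs of edges of $F$ that share a vertex. By maximality $|F\setminus M|\le p$, so
$$r:=|(H\cup E(A))\setminus M|\le p+|S|(\Delta+10^{-5}n)\le p+0.021D. \tag{3}$$

**The count.** The complete bipartite graph on $(A,B)$ together with $M$ has at least
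$$\binom{k_A}2|B|+\binom{k_B}2|A|+2(n-4)k_Ak_B\ \ge\ \binom k2(b-s)+nk_Ak_B$$
bowties. In this graph each cross edge lies in at most two triangles, and each vertex lies in $O(n)$ triangles. So each cross edge lies in $O(n)$ bowties, and only $O(Dn)$ of the bowties are absent from $G$.

Each of the $p$ adjacent pairs gives at least $0.497n(0.497n-1)\ge0.24n^2$ further bowties, whose only edges inside the parts are that pair. The inequality $\binom k2\ge\binom q2+qj$ holds for every integer $j$, so
$$\binom q2b\ge\Big(\binom q2+qj\Big)(b-s)+nk_Ak_B+0.24pn^2-O(Dn).$$
Divide by $q(b-s)\le n^2/8$. Using $q\to\infty$, $q\le a/2$ and $s\le D$, we get
$$j+1.9p+\frac{2k_Ak_B}{q}\le\frac s4+o(D). \tag{4}$$

**The spectral bound.** We have $\max\{\lambda,|A|\}\le\lambda+s+\frac12$. So in the proof of Lemma 3, every edge of $H\cup E(A)$ contributes at most $2+o(1)$. If a heavy edge meets no other heavy edge, then (1) bounds the entries at both its ends by $\lambda/(\lambda-1)$. Such an edge contributes at most $2+(2s+3)/(\lambda-1)$. All but at most $2r$ edges of $M$ are of this kind, so
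$$D+2q\le 2k+\frac{(q+j)(2s+3)}{\lambda-1}+(2+o(1))r .$$
Here $q/(\lambda-1)\le\frac12+o(1)$. Also $j\le D$ by (4), so the part of the fraction involving $j$ is at most $o(D)$. With (3), this yields
$$0.9D\le2j+2.1p+s+1.6. \tag{5}$$

**Conclusion.** Combining (4) and (5) with $s\le\sqrt D$ gives
$$0.89D+1.7p\le1.5\sqrt D+1.6 .$$
Hence $D\le8$, $s\le2$, $p\le1$ and $S=\varnothing$. Now (4) and (5) give
$$j+1.9p+\frac{2k_Ak_B}q\le0.6,\qquad 2j+2.1p\ge0.9s^2-s-1.6\ge-1.7 .$$
If $p=1$, then $-1.9\le j\le-1.3$, which is impossible for an integer. So $p=0$, and then $j=0$. Also $k_Ak_B=0$, since otherwise $k_Ak_B\ge q-1$.

Thus $G$ is obtained from some $Y_t$ by deleting at most eight cross edges. Each of them lies in at most $q-1$ bowties of $Y_t$. If $t>b$, then
$$\tau\ge\binom q2(b+1)-8(q-1)>\binom q2b,$$
a contradiction. So $t\le b$, and
$$\lambda(Y)\le\lambda(G)\le\lambda(Y_t)\le\lambda(Y).$$
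This forces $t=b$. Deleting an edge from a connected graph strictly lowers its spectral radius, so $G\cong Y$. ∎
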